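\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\gin}{g^{\mathrm{in}}}

\begin{document}
\title{A majorant proof of the global stability of the Hartmann layer
in the 2D Prandtl-Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of Xie and Yang that the Hartmann layer is globally stable under small tangentially analytic perturbations. The solution is written as a series whose terms solve linear equations. One differential inequality between two polynomials shows that the series converges for all time, so no local existence theory for the nonlinear problem is needed. The proof also gives the optimal rate of decay.

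\section{Introduction}
We consider the mixed Prandtl and Hartmann boundary layer system of G\'erard-Varet and Prestipino \cite{GP} in the half plane $\R^2_+=\{x\in\R,\ y>0\}$:
\begin{align}\label{sys}
\left\{\begin{array}{l}
\p_tu_1+u_1\p_xu_1+u_2\p_yu_1=\p_yb_1+\p_y^2u_1,\\
\p_yu_1+\p_y^2b_1=0,\\
\p_xu_1+\p_yu_2=0.
\end{array}\right.
\end{align}
The unknowns are the velocity $(u_1,u_2)$ and the tangential magnetic field $b_1$. For given constants $\bar u,\bar b$, they are subject to
\begin{align}\label{data}
u_1|_{t=0}=u_{10},\qquad (u_1,u_2)|_{y=0}=0,\qquad
\lim_{y\to+\infty}(u_1,b_1)=(\bar u,\bar b).
\end{align}
The second equation determines $b_1=\bar b+\int_y^\infty(u_1-\bar u)\,dz$. The Hartmann layer is the steady flow $(U,0)$ with $U=\bar u(1-e^{-y})$. Writing $(u_1,u_2)=(U+u,v)$, we are left with
\begin{align}\label{pert}
\p_tu+(U+u)\p_xu+v\p_y(U+u)+u-\p_y^2u=0,\qquad v=-\int_0^y\p_xu\,dz,
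\end{align}
where $u$ vanishes at $y=0$ and as $y\to+\infty$. The perturbation is measured by
\[
g=\p_yu_1+u_1-\bar u=\p_yu+u.
\]

To state the result, let $H$ be the Hilbert space with norm $\|f\|=\|e^{\alpha y}f\|_{L^2(\R^2_+)}$ and inner product $\langle\cdot,\cdot\rangle$, and let $V=\{f\in H:\p_yf\in H\}$. The analytic norm of \cite{XY} is
\[
\|f\|^2_{X^r_{\tau,\alpha}}=\|f\|^2+[f]_\tau^2,\qquad
[f]_\tau^2=\sum_{m\ge1}\big(\tau^mM_m\|\p_x^mf\|\big)^2,\qquad
M_m=\frac{(m+1)^r}{m!}.
\]
We write $h\in\mathcal E_T$ if $\p_x^mh\in C([0,T];H)\cap L^2(0,T;V)$ for all $m\ge0$. A solution on $[0,T]$ is called {\it analytic} if $g\in\mathcal E_T$ and $\sup_{t\le T}\|g(t)\|_{X^r_{\tau,\alpha}}<\infty$ for some $\tau>0$.

\begin{thm}\label{THM}
Let $0<\alpha<1$, $r\in\R$ and $0<\theta<1$. There is $\varepsilon=\varepsilon(\alpha,r,\theta)>0$ with the following property. Suppose that $\tau_0>0$, that $u_{10}|_{y=0}=0$, and that $\gin=\p_yu_{10}+u_{10}-\bar u$ satisfies
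\[
\|\gin\|_{X^r_{\tau_0,\alpha}}\le\delta_0\le\varepsilon\tau_0^{3/2}.
\]
Then \eqref{sys}--\eqref{data} has a global solution with
\begin{align}\label{decay}
\|g(t)\|_{X^r_{\theta\tau_0,\alpha}}\le e^{-(1-\alpha^2)t}\delta_0
\qquad\mbox{for all }t\ge0.
\end{align}
On every interval $[0,T]$, it is the unique analytic solution.
\end{thm}

\begin{re}
The theorem of Xie and Yang \cite[Theorem 1.1]{XY} is the case $r>1$, $\alpha<\sqrt2/2$, with radius $\tau(t)=\theta\tau_0$ and $\theta>1/2$. Their smallness condition also has the form $\delta_0\le\varepsilon\tau_0^{3/2}$.

Their exponent needs a comment. The statement in the arXiv version of \cite{XY} has the factor $e^{-2(1-2\alpha^2)t}$ for the norm, whereas Proposition 3.1 there gives this factor for the square of the norm. Estimate \eqref{decay} improves on the latter bound for every $\alpha$, and implies the former when $\alpha\ge1/\sqrt3$. When $\alpha<1/\sqrt3$ the former is false, because the rate $1-\alpha^2$ is optimal; see Remark \ref{sharp}.
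\end{re}

We recall some related work. For the Prandtl equations, local analytic solutions were constructed by Sammartino and Caflisch \cite{SC}. Analyticity in $x$ alone suffices, as shown in \cite{LCS} and, by an energy method, in \cite{KV}. For small analytic data, long time, almost global and global existence were proved in \cite{ZZ}, \cite{IV} and \cite{PZ} respectively.

For system \eqref{sys}, the global analytic stability of the Hartmann layer is due to Xie and Yang \cite{XY}; see also Dong and Qin \cite{DQ}. Chen, Ren, Wang and Zhang \cite{CRWZ} proved stability in Sobolev spaces in the monotone setting. Li, Xu and Yang \cite{LXY} treated small Gevrey data with $\bar u=0$. The proof in \cite{XY} estimates the nonlinearity directly in $X^r_{\tau,\alpha}$. It splits the Leibniz sums into high and low derivatives, bounds four combinatorial ratios and applies discrete convolution inequalities. For the local construction of solutions it refers to the methods of \cite{IV,ZZ}.

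Our purpose is to remove these steps. We expand $g$ in powers of the data and collect the norms of the $m$-th derivative of the $n$-th term, for $n+m\le J$, into two polynomials $A$ and $B$ in the radius $\tau$. Since $H^1(\R)$ is an algebra, they satisfy
\[
\p_tA+c(A+B)\le KB\,\p_\tau A
\]
with positive constants independent of $J$. Following one characteristic of this inequality gives the bounds and the solution together.

Several ingredients are borrowed. The unknown $g$ is that of \cite{XY} and rests on the cancellation in \cite{AWXY,MW,IV}. Sums of unsquared $L^2$ norms are used for the Prandtl equations in \cite{KV,IV}. So is a radius driven by the solution, for which see also Chemin \cite{Ch}. Summing a series through a Hopf inequality for its partial generating functions is a form of Cauchy's method of majorants developed by Grenier and Nguyen \cite{GN1,GN2}. What we add is that, for \eqref{sys}, the inequality closes on polynomials and is global in time, and that its $\tau$-derivative leads back to the original norm with constant one and the optimal rate.

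Section 2 contains the equation for $g$, a linear estimate and a product estimate. The series is bounded in Section 3, and Theorem \ref{THM} is deduced in Section 4. Unless stated otherwise, the constants $C$ and $K$ depend only on $\alpha,r,\theta$. We put $\mu=1-\alpha^2$.

\section{Preliminaries}
The velocity is recovered from $g$ by $u=u[g]$ and $v=-\psi[\p_xg]$, where
\[
u[f]=\int_0^ye^{z-y}f\,dz,\qquad
\psi[f]=\int_0^yu[f]\,dz=\int_0^y(1-e^{z-y})f\,dz.
\]
Both kernels take values in $[0,1]$. Also $|u[f]|\le Ce^{-\alpha y}\|e^{\alpha z}f\|_{L^2_z}$, so the conditions at infinity hold automatically. Set
\[
L=\p_t+U\p_x+1-\p_y^2,\qquad N(f,h)=\psi[f]\,\p_yh-u[h]\,f.
\]
We apply $1+\p_y$ to \eqref{pert}, using $U'+U''=0$ and $\p_xu+\p_yv=0$, and we also evaluate \eqref{pert} at $y=0$. This gives
\begin{align}\label{eqg}
Lg=N(\p_xg,g),\qquad(\p_yg-g)|_{y=0}=0,\qquad g|_{t=0}=\gin.
\end{align}
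From now on, an equation $Lh=F$ includes this boundary condition and is understood weakly: $\frac d{dt}\langle h,\varphi\rangle+q(h,\varphi)=\langle F,\varphi\rangle$ for all $\varphi\in V$, where
\[
q(h,\varphi)=\langle\p_yh,\p_y\varphi+2\alpha\varphi\rangle
+\langle h+U\p_xh,\varphi\rangle+\int_\R(h\varphi)|_{y=0}\,dx.
\]
For $g\in\mathcal E_T$, equations \eqref{pert} and \eqref{eqg} are equivalent. Indeed, testing \eqref{pert} against $\phi-\p_y\phi$ is the same as testing \eqref{eqg} against $\phi=e^{2\alpha y}\varphi$, and $1-\p_y$ is a bijection of $C_c^\infty((0,T)\times\R\times[0,\infty))$.

If $g$ solves \eqref{eqg}, then $\tau_0^{-1}g(t,\tau_0x,y)$ solves it with $\bar u/\tau_0$ in place of $\bar u$, and its $X^r_{\tau,\alpha}$ norm equals $\tau_0^{-3/2}\|g\|_{X^r_{\tau\tau_0,\alpha}}$. As our constants do not depend on $\bar u$, {\it we assume $\tau_0=1$.}

\medskip\noindent{\bf The linear equation.}
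Since $U\p_x$ is skew-symmetric, completing the square gives
\[
q(h,h)=\mu\|h\|^2+D(h)^2,\qquad
D(h)^2=\|\p_yh+\alpha h\|^2+\|h|_{y=0}\|_{L^2_x}^2.
\]
Hence, if $h\in\mathcal E_T$ and $Lh=F\in L^2(0,T;H)$, then
\begin{align}\label{energy}
\frac12\frac d{dt}\|h\|^2+\mu\|h\|^2+D(h)^2=\langle F,h\rangle,
\end{align}
and in particular
\begin{align}\label{linear}
\sup_{t\le T}\|h\|+\|h\|_{L^2(0,T;V)}\le C\Big(\|h(0)\|+\int_0^T\|F\|\,dt\Big).
\end{align}

The problem $Lh=F$, $h(0)=h_0$ has a unique solution in $\mathcal E_T$ whenever $\p_x^mh_0\in H$ and $\p_x^mF\in L^2(0,T;H)$ for all $m$. To see this, recall Lions' theorem \cite[Theorem 10.9]{Br}: for a bounded coercive bilinear form on a Hilbert space $V$ densely embedded in $H$, the weak problem with $h_0\in H$ and $F\in L^2(0,T;V')$ has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$. It applies to $q$ on the functions with $x$-frequencies in $[-R,R]$. Truncate $h_0$ and $F$ to these frequencies. By \eqref{linear}, the resulting solutions and all their $x$-derivatives converge as $R\to\infty$.

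For any $\kappa\ge0$ we have $D(h)^2\ge\kappa D(h)\|h\|-\kappa^2\|h\|^2$ and $D(h)\ge\|\p_yh\|-\|h\|$. Dividing \eqref{energy} by $\|h\|$ therefore gives, for almost every $t$,
\begin{align}\label{basic}
\frac d{dt}\|h\|+(\mu-2\kappa-\kappa^2)\|h\|+\kappa\big(\|h\|+\|\p_yh\|\big)\le\|F\|.
\end{align}
Here $\|h\|$ is absolutely continuous, as one sees by dividing \eqref{energy} by $(\|h\|^2+s)^{1/2}$, integrating and letting $s\downarrow0$. At almost every time when $h=0$, the left side of \eqref{basic} is zero.

\medskip\noindent{\bf The nonlinear term.}
Put
\[
\|f\|_a=\|f\|+\|\p_xf\|,\qquad\|f\|_b=\|f\|_a+\|\p_yf\|_a.
\]
The first is equivalent to the norm of $e^{\alpha y}f$ in $L^2_yH^1_x$. By the bound on the kernels and the Cauchy--Schwarz inequality,
\[
\|u[f]\|_{L^\infty_yH^1_x}+\|\psi[f]\|_{L^\infty_yH^1_x}
\le2\int_0^\infty\|f\|_{H^1_x}\,dy\le C\|f\|_a.
\]
Since $H^1(\R)$ is an algebra, $\|N(f,h)\|_a\le K\|f\|_a\|h\|_b$. The Leibniz rule now gives
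\begin{align}\label{product}
\frac{\|\p_x^mN(f,h)\|_a}{m!}\le
K\sum_{i+l=m}\frac{\|\p_x^if\|_a}{i!}\,\frac{\|\p_x^lh\|_b}{l!}.
\end{align}

\section{Uniform Estimates}
Write $\delta=\|\gin\|_{X^r_{1,\alpha}}$ and $\eta=[\gin]_1$, so that $\delta^2=\|\gin\|^2+\eta^2$. Fix radii $\theta<\rho<\rho_0<1$ depending only on $\theta$. We look for $g$ in the form $\sum_{n\ge1}g_n$, where
\begin{align}\label{series}
Lg_n=F_n:=\sum_{\substack{j+k=n\\ j,k\ge1}}N(\p_xg_j,g_k),\qquad
g_1(0)=\gin,\qquad g_n(0)=0\quad(n\ge2).
\end{align}
Thus $F_1=0$. By induction and Section 2, each $g_n$ exists globally and lies in $\mathcal E_T$ for all $T$.

For an integer $J\ge1$, define polynomials in $\tau$ by
\[
A(t,\tau)=\sum_{n+m\le J}\frac{\tau^m}{m!}\|\p_x^mg_n\|_a,\qquad
B(t,\tau)=\sum_{n+m\le J}\frac{\tau^m}{m!}\|\p_x^mg_n\|_b,
\]
where $n\ge1$ and $m\ge0$. A prime denotes $\p_\tau$, and $\ll$ means that $\le$ holds for the coefficient of each power of $\tau$.

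By \eqref{product}, $\p_x^mF_n$ is estimated by products of $\|\p_x^{i+1}g_j\|_a$ and $\|\p_x^lg_k\|_b$ with $j+k=n$ and $i+l=m$. If $n+m\le J$, then $k+l\le J$, and also $j+(i+1)\le J$ because $k\ge1$. So the extra derivative never leaves the range of summation, and
\begin{align}\label{source}
\sum_{n+m\le J}\frac{\tau^m}{m!}\|\p_x^mF_n\|_a\ll KA'B.
\end{align}
Take $\kappa=\mu/6$, so that $2\kappa+\kappa^2\le\mu/2$. Applying \eqref{basic} to $\p_x^mg_n$ and $\p_x^{m+1}g_n$ and summing, we get
\begin{align}\label{hopf}
\p_tA+\frac\mu2A+\kappa B\ll KA'B.
\end{align}
At $t=0$ only $g_1$ contributes. Since $\|\p_x^m\gin\|\le\eta/M_m$ for $m\ge1$ and $\rho_0<1$,
\[
A(0,\rho_0)\le C\delta,\qquad A'(0,\rho_0)\le C\eta.
\]

Let $\tau(t)$ be the characteristic
\[
\dot\tau=-KB(t,\tau),\qquad\tau(0)=\rho_0.
\]
The right side is a polynomial in $\tau$ with locally integrable coefficients. Hence an absolutely continuous, nonincreasing solution exists for as long as it stays positive. Along it, \eqref{hopf} gives $\frac d{dt}A+\frac\mu2A+\kappa B\le0$, and so
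\begin{align}\label{B}
\int_0^te^{\mu s/2}B(s,\tau(s))\,ds\le\kappa^{-1}A(0,\rho_0)\le C\delta.
\end{align}
Therefore $\tau(t)\ge\rho_0-C\delta\ge\rho$ if $\delta$ is small, and the characteristic exists for all time.

Because \eqref{hopf} holds coefficientwise, we may differentiate it in $\tau$. Along the same characteristic this gives
\[
\frac d{dt}A'+\frac\mu2A'\le(KA'-\kappa)B'.
\]
For small $\delta$ we have $KA'<\kappa$ at $t=0$. While this holds $A'$ cannot increase, so it holds for all time, and
\begin{align}\label{A}
A'(t,\tau(t))\le C\eta e^{-\mu t/2}.
\end{align}
The polynomials $A'$ and $B$ have nonnegative coefficients, so \eqref{B} and \eqref{A} remain true with $\rho$ in place of $\tau(\cdot)$. Inserting them into \eqref{source} and letting $J\to\infty$, we have proved the following.

\begin{pro}\label{PRO}
If $\delta$ is small enough in terms of $\alpha,r,\theta$, then
\begin{align}
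\sum_{n\ge1,\,m\ge0}\frac{\rho^m}{m!}\int_0^\infty\|\p_x^mg_n\|_b\,dt&\le C\delta,\label{P1}\\
\sum_{n\ge1,\,m\ge0}\frac{\rho^m}{m!}\int_0^\infty e^{\mu t}\|\p_x^mF_n\|_a\,dt&\le C\delta\eta.\label{P2}
\end{align}
\end{pro}

\section{The Proof of Theorem \ref{THM}}
{\bf Existence.} By \eqref{P2} and \eqref{linear}, the series $\sum_n\p_x^mg_n$ converges absolutely in $C([0,T];H)\cap L^2(0,T;V)$ for all $m$ and $T$. Let $g=\sum_ng_n\in\mathcal E_T$. By \eqref{product}, the double series $\sum_{j,k}N(\p_xg_j,g_k)$ converges absolutely in $L^2(0,T;H)$ to $F=N(\p_xg,g)$. Summing \eqref{series} shows that $g$ solves \eqref{eqg}.

\medskip\noindent{\bf Decay.} Inequality \eqref{basic} with $\kappa=0$ gives
\[
e^{\mu t}\|\p_x^mg(t)\|\le\|\p_x^m\gin\|+\int_0^\infty e^{\mu s}\|\p_x^mF\|\,ds.
\]
Multiply by $\theta^mM_m$, which is at most $C\rho^m/m!$, and take the $\ell^2$ norm over $m\ge1$. Since $[\gin]_\theta\le\theta\eta$, estimate \eqref{P2} yields
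\begin{align}\label{high}
e^{\mu t}[g(t)]_\theta\le(\theta+C\delta)\eta.
\end{align}
Including $m=0$ would already give \eqref{decay} up to a factor $1+C\delta$. To remove this factor, we treat $m=0$ by \eqref{energy}. With $\psi=\psi[g]$, which vanishes at $y=0$, integration by parts gives
\[
\langle F,g\rangle
=\frac12\int_{\R^2_+}e^{2\alpha y}(\p_x\psi\,\p_y-\p_y\psi\,\p_x)(g^2)\,dxdy
=2\alpha\langle\psi\,\p_xg,g\rangle.
\]
The identity $g=e^{-\alpha y}g|_{y=0}+\int_0^ye^{\alpha(z-y)}(\p_zg+\alpha g)\,dz$ shows that
$\|\psi\|_{L^\infty_yL^2_x}\le\|g\|_{L^1_yL^2_x}\le CD(g)$.
Using $H^1(\R)\subset L^\infty(\R)$ and then \eqref{high}, we get
\[
|\langle F,g\rangle|\le CD(g)\|\p_xg\|_a\|g\|\le D(g)^2+C\eta^2e^{-2\mu t}\|g\|^2.
\]
By \eqref{energy} and Gronwall's inequality,
$e^{2\mu t}\|g(t)\|^2\le e^{C\eta^2}\|\gin\|^2\le\|\gin\|^2+C\delta^2\eta^2$.
Adding the square of \eqref{high} gives
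\[
e^{2\mu t}\|g(t)\|^2_{X^r_{\theta,\alpha}}
\le\|\gin\|^2+\big(C\delta^2+(\theta+C\delta)^2\big)\eta^2\le\delta^2
\]
for small $\delta$, because $\theta<1$. This proves \eqref{decay}.

\medskip\noindent{\bf Uniqueness.} Let $\tilde g$ be any analytic solution on $[0,T]$ with the same data. The difference $h=\tilde g-g$ satisfies $h(0)=0$ and
\[
Lh=N(\p_xh,g)+N(\p_x\tilde g,h).
\]
Choose $\rho_1\in(0,\rho)$ such that $g$ and $\tilde g$ are bounded in $X^r_{2\rho_1,\alpha}$ on $[0,T]$, and set
\begin{gather*}
\kappa_1=K\sup_{t\le T}\sum_{m\ge0}\frac{\rho_1^m}{m!}\|\p_x^{m+1}\tilde g\|_a,\qquad
\beta(t)=K\sum_{m\ge0}\frac{\rho_1^m}{m!}\|\p_x^mg\|_b,\\
P(t,\tau)=\sum_{m\le J}\frac{\tau^m}{m!}\|\p_x^mh\|_a,\qquad
\gamma_J=\sup_{t\le T}\frac{\rho_1^J}{J!}\|\p_x^{J+1}h\|_a.
\end{gather*}
Then $\kappa_1<\infty$, $\gamma_J\to0$ as $J\to\infty$, and $\beta$ is integrable by \eqref{P1}. We sum \eqref{basic} as in Section 3, now with $\kappa=\kappa_1$ and $0\le\tau\le\rho_1$. By \eqref{product}, the term $N(\p_x\tilde g,h)$ contributes at most $\kappa_1\sum_{m\le J}\frac{\tau^m}{m!}\|\p_x^mh\|_b$, which the left side absorbs. The term $N(\p_xh,g)$ contributes at most $\beta(P'+\gamma_J)$. Thus
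\[
\p_tP\le(2\kappa_1+\kappa_1^2)P+\beta(P'+\gamma_J).
\]
Suppose that $h(t_0)=0$ and $\int_{t_0}^{t_1}\beta\,dt\le\rho_1$. Along $\tau(t)=\rho_1-\int_{t_0}^t\beta\,ds$, Gronwall's inequality gives
\[
\|h(t)\|\le P(t,\tau(t))\le e^{(2\kappa_1+\kappa_1^2)T}\rho_1\gamma_J,
\qquad t_0\le t\le t_1.
\]
Letting $J\to\infty$, we find $h=0$ on $[t_0,t_1]$. Finitely many such intervals cover $[0,T]$, so $\tilde g=g$. This proves Theorem \ref{THM}.\hfill$\Box$

\begin{re}\label{sharp}
The rate $\mu=1-\alpha^2$ cannot be improved. Fix a real function $\phi(x)$ with compactly supported Fourier transform and a function $\chi\in C_c^\infty(1,2)$, both of $L^2$ norm one. In this remark constants may also depend on $\phi,\chi,\bar u$. For small $\sigma>0$ and $R\ge1$, let
\[
w=\sigma e^{-\mu t-\alpha y}\phi(x-\bar ut)\,R^{-1/2}\chi(y/R).
\]
Then $\|w(t)\|=\sigma e^{-\mu t}$, and $\|w(0)\|_{X^r_{1,\alpha}}=C\sigma$ independently of $R$. Moreover $w$ vanishes near $y=0$, so all compatibility conditions hold. Each term of $Lw$ contains either $U-\bar u=-\bar ue^{-y}$ or a $y$-derivative of $\chi(y/R)$, so $\|Lw\|\le C\sigma e^{-\mu t}/R$. Let $g$ be the solution with $\gin=w(0)$. By \eqref{basic} with $\kappa=0$ and \eqref{P2},
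\[
e^{\mu t}\|g(t)-w(t)\|\le C\sigma^2+C\sigma t/R.
\]
For fixed small $\sigma$ and all large $R$, it follows that $\|g(t)\|\ge\frac\sigma2e^{-\mu t}$ at $t=\sqrt R$. Hence no bound $\|g(t)\|\le Ce^{-\nu t}$ with $\nu>\mu$ holds uniformly for $\|\gin\|_{X^r_{1,\alpha}}\le\delta_0$, however small $\delta_0>0$ is.
\end{re}

\end{document}
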